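\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{def}
\newcommand{\mc}{\mathcal}
\newcommand{\CC}{\mathbb{C}}

\begin{document}
\title{Identifiability of Locally Tree-Like Dynamical Networks from Few Excited and Measured Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study dynamical networks with a known graph in which some nodes are excited, some are measured, and the others, possibly almost all, are hidden. We ask what the measured transfer matrix determines when no genericity is assumed. We show that, on a graph without short cycles, \emph{any} two network matrices with the same transfer matrix agree up to a rescaling of the hidden signals, except near a region that is cut off by a small set of nodes. For strongly connected networks with $n$ nodes, bounded degree and girth $g$ that are oriented, or undirected with minimum degree at least three, it follows that $O(n/\sqrt g)$ excited and measured nodes determine all but $O(n/\sqrt g)$ rows of every network matrix, up to rescaling. The same nodes determine a generic network matrix with no exceptional rows. In contrast, on some of these graphs only a small fraction of the nodes is globally identifiable even if all nodes are excited and 99\% are measured.
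\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{dynamical} network consists of scalar signals, placed at the nodes of a directed graph and related by transfer functions along its edges. In a large network one can usually excite or measure only a small part of the nodes. It is therefore a basic question how much of the network such an experiment determines.

The question is well understood if all nodes are excited or all are measured \cite{Weerts,HGB,WTC}. With full excitation, Hendrickx, Gevers and Bazanella \cite{HGB} characterized \emph{generic} identifiability by vertex-disjoint paths. Van Waarde, Tesi and Camlibel \cite{WTC} pointed out that many networks of interest, such as those with identical edges, are not generic. They characterized \emph{global} identifiability, that is, identifiability for all network matrices, by a graph simplification process. They also raised the problem of placing few sensors.

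Much less is known if both excitation and measurement are partial. There are results for trees and loops \cite{BGH}, necessary conditions \cite{Cheng1}, sufficient conditions for acyclic graphs \cite{Cheng2}, and a rank test for generic local identifiability \cite{LH}. Local identifiability does not imply uniqueness, even generically \cite{Hansson}. Moreover, identifiability in the usual sense requires every node to be excited or measured \cite{BGH}, because the signal of a hidden node can be rescaled. This leaves open whether anything more than these scale factors is lost when most nodes are hidden. For resistor networks, uniqueness with many hidden nodes is known for critical circular planar graphs \cite{CIM}, and other graphs can be examined through a Jacobian \cite{Boyer}.

In this paper we treat sparse networks without short cycles. We allow partial excitation, partial measurement, hidden nodes and arbitrary admissible transfer functions at the same time. Our contributions are the following.
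\begin{enumerate}
\item We prove that two network matrices with the same transfer matrix agree up to rescaling, except near the region cut off by $O(n/g)$ nodes, where $g$ is the girth (Theorem~\ref{thm:main}). The order $n/g$ is optimal.
\item We give a topological condition under which a generic network matrix is determined up to rescaling, with no exceptions and among all admissible matrices (Theorem~\ref{thm:exact}).
\item We construct $O(n/\sqrt g)$ excited and measured nodes to which both results apply (Corollary~\ref{cor:few}).
\item We show that the exceptional region must be allowed to depend on the network matrix (Proposition~\ref{prop:global}).
\end{enumerate}

Sections \ref{sec:prel} and \ref{sec:problem} contain the preliminaries and the problem. Section~\ref{sec:rank} states a rank inequality that we use as a tool. In Section~\ref{sec:prune} we introduce a pruning process and prove the main theorem. Section~\ref{sec:ident} derives the identifiability results, Section~\ref{sec:compare} compares them with \cite{WTC}, and Section~\ref{sec:concl} concludes.

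\section{Preliminaries}\label{sec:prel}

\subsection{Matrices}
The field of real rational functions is $\mathbb R(z)$, and the rank of a rational matrix is its rank over this field. The submatrix of $A$ with rows $\mc W$ and columns $\mc U$ is $A_{\mc W,\mc U}$. For complex matrices, $A^*$ is the conjugate transpose, $\|A\|_F$ is the Frobenius norm, and $\preceq$ is the positive semidefinite order.

\subsection{Graph theory}
Let $\mc G=(\mc V,\mc E)$ be a directed graph without self-loops, with $\mc V=\{1,\dots,n\}$. The sets of in- and out-neighbours of $u$ are $\mc N_u^-$ and $\mc N_u^+$. Paths and walks in $\mc G$ are directed and may have length zero. Deleting a set of nodes $\mc X$ gives the graph $\mc G-\mc X$.

A \emph{link} is a pair $\{u,v\}$ such that $(u,v)$ or $(v,u)$ is an edge. It is \emph{two-way} if both are edges. We call $\mc G$ \emph{oriented} if no link is two-way and \emph{undirected} if all links are. Neighbours, distances and the \emph{girth} (the length of a shortest cycle) refer to the undirected graph formed by the links. In particular, a two-way link is not a cycle. Throughout, $\Delta$ is one plus the largest number of neighbours of a node. Thus $|\mc E|\le\Delta n$, and at most $\Delta^j$ nodes lie within distance $j$ of a given node.

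\section{Problem statement and motivation}\label{sec:problem}

Let $\mc B,\mc C\subseteq\mc V$ be the excited and the measured nodes. Nodes outside $\mc B\cup\mc C$ are \emph{hidden}. Omitting disturbances, the network is
\begin{equation*}
w(t)=G(q)w(t)+r(t),\qquad y(t)=w_{\mc C}(t),
\end{equation*}
where $q$ is the shift operator and $r$ vanishes outside $\mc B$. As in \cite{WTC}, the network matrix $G$ is \emph{admissible} if it has the following properties.
\begin{itemize}
\item[\textbf{P1.}] Its entries are proper real rational functions.
\item[\textbf{P2.}] $G_{vu}\ne0$ if and only if $(u,v)\in\mc E$.
\item[\textbf{P3.}] All principal minors of $I-G(\infty)$ are nonzero.
\end{itemize}
We write $T=(I-G)^{-1}$, and $\bar T=(I-\bar G)^{-1}$ for a second network matrix $\bar G$. The experiment provides $T_{\mc C,\mc B}$.

\begin{definition}
A \emph{scaling} is a family $\phi=(\phi_v)_{v\in\mc V}$ of nonzero rational functions with $\phi_v=1$ on $\mc B\cup\mc C$. We put $G^\phi_{vu}:=\phi_vG_{vu}/\phi_u$.
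\end{definition}

The matrices $G$ and $G^\phi$ give the same $T_{\mc C,\mc B}$, and constant scalings preserve admissibility. Hence $G$ can at best be determined up to a scaling. This still determines the gain of every directed cycle and of every path between non-hidden nodes. If $\mc B\cup\mc C=\mc V$, it determines $G$ itself.

Cycles of links cause further ambiguities.

\begin{example}\label{ex:parallel}
Let $g\ge4$ be even. Join an excited node to a measured node by two paths of length $g/2$ with disjoint interiors. Let all edges have weight $1$ in $G$. Obtain $\bar G$ by giving the first edges of the two paths the weights $1/2$ and $3/2$. Both transfer functions equal $2$, but the path gains differ, so no scaling relates $G$ and $\bar G$. A disjoint union of such networks has girth $g$ and contains $n/g$ separate ambiguities.
\end{example}

In this example the cycles are disjoint. A typical sparse graph has of the order of $n$ independent cycles even if its girth is large. One might therefore expect that suitable transfer functions create ambiguities throughout the network.

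\begin{problem}\label{prob}
Find conditions on $\mc G$, $\mc B$ and $\mc C$ under which $T_{\mc C,\mc B}$ determines, up to a scaling, almost all entries of every admissible $G$ and all entries of almost every admissible $G$.
\end{problem}

We make the following assumption throughout.

\begin{assumption}\label{ass}
Every node outside $\mc B\cap\mc C$ lies on no two-way link or on at least three.
\end{assumption}

For oriented graphs this is no restriction. For undirected graphs it excludes, in particular, the familiar ambiguities at hidden dead ends and hidden series connections.

\begin{remark}\label{rem:field}
It suffices to work with complex numbers. Call a complex matrix $G$ \emph{well-posed} if it satisfies P2 and all principal minors of $I-G$ are nonzero. The entries of two admissible matrices generate a finitely generated subfield $\mathbb F$ of $\mathbb R(z)$, and such a field embeds in $\CC$. The embedding preserves ranks and makes both matrices well-posed.

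Conversely, suppose that $\bar G_{vu}=G^\phi_{vu}$ on a set $\mc E'$ of edges, for a complex scaling $\phi$. Then $\phi_v/\phi_u\in\mathbb F$ on $\mc E'$. On each weak component of $(\mc V,\mc E')$ that avoids $\mc B\cup\mc C$, divide $\phi$ by one of its values. The resulting scaling takes values in $\mathbb F$ and satisfies the same equations. We shall therefore prove Theorems \ref{thm:main} and \ref{thm:exact} and Corollary~\ref{cor:rows} for well-posed complex matrices and complex scalings.
\end{remark}

\section{A rank inequality}\label{sec:rank}

A block matrix has a large kernel if it maps a direct sum of subspaces into a direct sum of much smaller total dimension. In the absence of short cycles, there is an approximate converse.

\begin{lemma}\label{lem:rank}
Let $L\ge1$ be an integer and let $\Gamma$ be a finite bipartite graph with no cycle of length at most $4(L-1)$. Attach finite-dimensional complex spaces $V_v$ to the vertices of one class and $F_e$ to those of the other. Let $A:\bigoplus V_v\to\bigoplus F_e$ be linear, with block $A_{ev}=0$ unless $e$ and $v$ are adjacent. Then there are subspaces $S_v\subseteq V_v$ and $Z_e\subseteq F_e$ with $A_{ev}S_v\subseteq Z_e$ and
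\begin{equation*}
\sum_v\dim S_v-\sum_e\dim Z_e\ge\dim\ker A-\frac1L\sum_e\dim F_e .
\end{equation*}
\end{lemma}

The left side is the \emph{excess} of Friedman \cite{Friedman}, who related it to generically twisted kernels on covers of large girth. We need a bound for arbitrary entries, and prove it in the Appendix. The proof combines the scaling and Frobenius norm method for design matrices \cite{BDWY,DGOS} with resolvent recursions on trees \cite{BLS} and their non-backtracking form \cite{AS}.

\section{The pruning process}\label{sec:prune}

We will apply Lemma~\ref{lem:rank} to two networks driven by the same input. This attaches to every link a linear relation between the signals of the two networks. The aim of this section is to show that most of these relations are scalings. We begin with a single well-posed matrix $G$.

For a link $e$, let $\CC^e$ be the space with one coordinate $x_{uv}$ for each edge $(u,v)$ on $e$. Suppose that node $u$ receives values $a\in\CC^{\mc N_u^-}$ and sends a value $w$. Its \emph{signal} $\sigma_e(a,w)\in\CC^e$ on the link $e=\{u,v\}$ is defined by $x_{uv}=w$ and $x_{vu}=a_v$, as far as these coordinates exist. We abbreviate $G_ua:=\sum_vG_{uv}a_v$.

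Let $Y=(Y_e)$ be a family of subspaces $Y_e\subseteq\CC^e$. Let $K_u(Y)$ be the space of all $a\in\CC^{\mc N^-_u}$ such that
\begin{equation*}
\sigma_e(a,G_ua)\in Y_e\text{ for all }e\ni u,\qquad G_ua=0\text{ if }u\in\mc C .
\end{equation*}
The \emph{defect} of $Y$ is
\begin{equation*}
\df Y:=\sum_e\dim Y_e-\sum_u\dim K_u(Y).
\end{equation*}
A node $u$ is \emph{active} if $G_ua\ne0$ for some $a\in K_u(Y)$. An edge $(u,v)$ is \emph{loaded} if $x_{uv}$ does not vanish identically on $Y_{\{u,v\}}$. Measured nodes are never active, and all outgoing edges of an active node are loaded.

\medskip\noindent\fbox{\parbox{0.96\columnwidth}{\textbf{Pruning process:}\\
As long as there is a loaded edge $(p,u)$ with $p$ inactive, \emph{prune} it: replace $Y_{\{p,u\}}$ by its intersection with the hyperplane $x_{pu}=0$.}}\medskip

We use this process to show that a family with small defect vanishes outside a region that few nodes separate from $\mc C$.

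\begin{lemma}\label{lem:prune}
For every family $Y$ there is a set $\mc X\subseteq\mc V$ with $|\mc X|\le\Delta\df Y$ such that $Y_e=0$ whenever both ends of $e$ have a path to $\mc C$ in $\mc G-\mc X$. In particular, $\df Y\ge0$.
\end{lemma}

\begin{proof}
Pruning $(p,u)$ lowers $\sum\dim Y_e$ by one and replaces $K_u$ by $K_u\cap\{a_p=0\}$. No other $K_v$ changes, since $p$ is inactive. Thus the process terminates, and inactive nodes stay inactive. Call a step \emph{tight} if $K_u$ shrinks. A tight step preserves the defect, and any other step lowers it by one.

Let $\mc U$ and $\mc U^\circ$ be the initial and final sets of active nodes. Let $Y^\circ$ be the final family, and let $\mc X^\circ$ be the set of nodes outside $\mc U^\circ$ that have a loaded incoming edge in $Y^\circ$. Every out-neighbour of a node in $\mc U^\circ$ lies in $\mc U^\circ\cup\mc X^\circ$.

We first show that $\df Y^\circ\ge|\mc X^\circ|$. For $u\in\mc U^\circ$, put $K_u'=K_u(Y^\circ)$ and let $u$ send $w_u=G_ua$. For $u\notin\mc U^\circ$, let $K'_u$ be spanned by the unit vectors of the loaded incoming edges, and let $u$ send $w_u=0$. In both cases $K_u(Y^\circ)\subseteq K_u'$. The inclusion is strict for $u\in\mc X^\circ$, because $G_u$ is nonzero on every unit vector. Since inactive nodes have no loaded outgoing edges in $Y^\circ$, all signals just defined lie in the spaces $Y_e^\circ$.

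Subtracting the two signals on each link therefore defines a linear map $\bigoplus K'_u\to\bigoplus Y^\circ_e$. For an element of its kernel, each received value equals the value sent. Then $w$ vanishes outside $\mc U^\circ$ and $(I-G)_{\mc U^\circ,\mc U^\circ}w_{\mc U^\circ}=0$. Well-posedness gives $w=0$, so the map is injective. This proves $\df Y^\circ\ge|\mc X^\circ|$.

Let $\mc X_0$ consist of $\mc X^\circ$ and of the heads of the edges pruned in steps that are not tight. Then $|\mc X_0|\le\df Y$. We need two facts.

\emph{(a) If an edge into $v$ is pruned while $v$ is inactive, then $v\in\mc X_0$.} Consider the last pruned edge $(p,v)$ into $v$. We may assume that this step is tight. Just before it, some $a\in K_v$ has $a_p\ne0$ and $G_va=0$. Hence $a_{p'}\ne0$ for some $p'\ne p$, and $Y_{\{p',v\}}$ contains the unit vector of the coordinate $x_{p'v}$. This vector survives all later steps, so $v\in\mc X^\circ$.

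\emph{(b) Suppose that $u\notin\mc X_0$ becomes inactive when the edge $(p(u),u)$ is pruned. Then every out-neighbour $v\ne p(u)$ of $u$ lies in $\mc X_0$ or is still active at that time.} Indeed, $(u,v)$ is still loaded after this step, but not at the end. So a later step prunes $(u,v)$ or $(v,u)$. By (a) it cannot prune $(v,u)$. Thus it prunes $(u,v)$, and the claim follows from (a).

Let $\mc D$ be the set of nodes in $\mc U\setminus(\mc U^\circ\cup\mc X_0)$ that lie on a two-way link. A node $u\in\mc D$ is not measured. By Assumption~\ref{ass} it has two-way links to at least two nodes other than $p(u)$, which we call its children. Let $v\notin\mc X_0$ be a child of $u$. We have $v\notin\mc U^\circ$, since its out-neighbour $u$ is not in $\mc U^\circ\cup\mc X^\circ$. By (b), $v$ lies in $\mc D$ and becomes inactive after $u$. Applying (b) to $v$ now gives $p(v)=u$.

Thus all children lie in $\mc D\cup\mc X_0$, and a node of $\mc D$ is the child of at most one node. Counting children gives $2|\mc D|\le|\mc D|+(\Delta-1)|\mc X_0|$. The set $\mc X:=\mc X_0\cup\mc D$ therefore satisfies $|\mc X|\le\Delta\df Y$.

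Let $u\in\mc U\setminus\mc X$. Either $u\in\mc U^\circ$, or $u$ has no two-way link, in which case $p(u)$ is not an out-neighbour and (b) applies. In both cases $\mc N_u^+\subseteq\mc U\cup\mc X$. Since $\mc U\cap\mc C=\emptyset$, no node of $\mc U$ has a path to $\mc C$ in $\mc G-\mc X$. Finally, let both ends of $e$ lie outside $\mc U\cup\mc X$. If $Y_e\ne0$, an edge on $e$ is eventually pruned, which contradicts (a).
\end{proof}

For $\mc X\subseteq\mc V$, let $\mc V_0(\mc X)$ be the set of nodes that lie on a walk from $\mc B$ to $\mc C$ in $\mc G-\mc X$. Let $\mc V_j(\mc X)$ be the set of nodes $v$ such that all nodes within distance $j$ of $v$ belong to $\mc V_0(\mc X)$. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\mc G$ have girth at least $g$, and let Assumption~\ref{ass} hold. Let $G$ and $\bar G$ be any admissible matrices, and put $\delta=\rank(T_{\mc C,\mc B}-\bar T_{\mc C,\mc B})$. Then there are a scaling $\phi$ and a set $\mc X\subseteq\mc V$ with
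\begin{equation*}
|\mc X|\le2\Delta\left(\delta+\frac{4|\mc E|}{g}\right)
\end{equation*}
such that $\bar G_{vu}=G^\phi_{vu}$ for all $u,v\in\mc V_2(\mc X)$.
\end{theorem}

In Example~\ref{ex:parallel} the set $\mc X$ must meet each of the $|\mc E|/g$ components. Hence the order $|\mc E|/g$ cannot be improved.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: Coupling the networks.} For a node $u$, consider triples $(a,\bar a,r)$ with $a,\bar a\in\CC^{\mc N_u^-}$ and $r\in\CC$, where $r=0$ if $u\notin\mc B$. Put
\begin{equation*}
w=G_ua+r,\qquad\bar w=\bar G_u\bar a+r .
\end{equation*}
Let $V_u$ be the space of these triples, subject to $w=\bar w$ if $u\in\mc C$. The \emph{joint signal} of a triple on a link $e\ni u$ is
\begin{equation*}
\big(\sigma_e(a,w),\sigma_e(\bar a,\bar w)\big)\in F_e:=\CC^e\oplus\CC^e .
\end{equation*}
Let $A:\bigoplus V_u\to\bigoplus F_e$ subtract, on each link, the joint signal of the larger end from that of the smaller end. An element of $\ker A$ is a pair of solutions of the two networks with the same input and the same output. Hence $\dim\ker A=|\mc B|-\delta$.

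The incidence graph of nodes and links has girth at least $2g$, and $\sum\dim F_e=2|\mc E|$. Put $\beta=\delta+4|\mc E|/g$. Lemma~\ref{lem:rank} with $L=\lceil g/2\rceil$ gives subspaces $S_u$ and $Z_e$ with
\begin{equation}\label{eq:excess}
\sum_u\dim S_u-\sum_e\dim Z_e\ge|\mc B|-\beta .
\end{equation}
After enlarging $S_u$, we may assume that it consists of all triples in $V_u$ whose joint signals lie in the spaces $Z_e$.

\emph{Step 2: Splitting the excess.} Let $Z_e^0=\{\bar x:(0,\bar x)\in Z_e\}$, and let $Z^1_e$ be the projection of $Z_e$ onto the first summand. Then $\dim Z_e=\dim Z_e^0+\dim Z_e^1$. Let $J_u$ be the space of pairs $(a,r)$ with $\sigma_e(a,w)\in Z_e^1$ for all $e\ni u$. Forgetting $\bar a$ maps $S_u$ into $J_u$. The kernel of this map is $K_u(Z^0)$, formed with the matrix $\bar G$. If $\mc X_1$ is the set of nodes at which the map is not onto, \eqref{eq:excess} gives
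\begin{equation}\label{eq:split}
\df Z^0+|\mc X_1|\le\beta-|\mc B|+\sum_u\dim J_u-\sum_e\dim Z_e^1 .
\end{equation}

We express the right side as a second defect. Consider the reversed graph, with matrix $G^\top$ and with $\mc B$ as its measured set. Denote its link coordinates by $y$. On $e=\{u,v\}$ define the nondegenerate pairing
\begin{equation*}
\omega_{uv}(y,x)=G_{vu}y_{vu}x_{uv}-G_{uv}y_{uv}x_{vu},
\end{equation*}
where terms of absent edges are omitted. As $\omega_{vu}=-\omega_{uv}$, the annihilator $Y_e$ of $Z^1_e$ is well defined.

Fix $u$, let $y\in\bigoplus_{e\ni u}Y_e$, and put $\eta=\sum_vG_{vu}y_{vu}$. Then
\begin{equation*}
\sum_v\omega_{uv}\big(y,\sigma_{\{u,v\}}(a,w)\big)=\sum_vG_{uv}(\eta-y_{uv})a_v+\eta r .
\end{equation*}
The space $J_u$ is the common kernel of these functionals of $(a,r)$. Such a functional is zero exactly if $y_{uv}=\eta$ for all $v\in\mc N_u^-$, and $\eta=0$ in case $u\in\mc B$. This says that $y$ is the signal of an element of $K_u(Y)$ in the reversed network. Consequently
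\begin{equation*}
\dim J_u=|\mc N_u^-|+|\{u\}\cap\mc B|-\sum_{e\ni u}\dim Y_e+\dim K_u(Y).
\end{equation*}
We sum over $u$ and use $\sum\dim Z_e^1=|\mc E|-\sum\dim Y_e$. Then \eqref{eq:split} becomes
\begin{equation*}
\df Z^0+\df Y+|\mc X_1|\le\beta .
\end{equation*}

Apply Lemma~\ref{lem:prune} to $Z^0$ and to $Y$, and take the union of the two resulting sets with $\mc X_1$. This union has at most $\Delta\beta$ nodes. Repeat Step 2 with the same $Z_e$ and with the two networks interchanged. Let $\mc X$ be the union of all these sets, so that $|\mc X|\le2\Delta\beta$, and write $\mc V_j=\mc V_j(\mc X)$.

If both ends of $e$ lie in $\mc V_0$, then $Z_e^0=0$ and $Y_e=0$. So $Z_e$ projects bijectively onto the first summand, and by symmetry onto the second. That is,
\begin{equation}\label{eq:graph}
Z_e=\{(x,M_ex):x\in\CC^e\}\quad\text{with $M_e$ invertible.}
\end{equation}

\emph{Step 3: Constructing the scaling.} Let $u\in\mc V_1$. Then $u\notin\mc X_1$, and \eqref{eq:graph} holds on all links at $u$. Hence $(a,r)$ are free coordinates on $S_u$, and $\bar a,\bar w$ are linear functions of them. We claim that $\bar w=\phi_uw$ on $S_u$ for some number $\phi_u$.

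If $u\in\mc C$, take $\phi_u=1$. Otherwise $u$ has an outgoing edge. If $u$ has no two-way link, the claim is \eqref{eq:graph} on that edge. In the remaining case $u$ has two-way links to three nodes $v_1,v_2,v_3$. By \eqref{eq:graph}, $\bar w$ is a linear combination of $w$ and $a_{v_1}$, and also of $w$ and $a_{v_2}$. The functionals $w,a_{v_1},a_{v_2}$ are independent, because $w$ depends on $a_{v_3}$. This proves the claim.

Let $(u,v)$ be an outgoing edge, on the link $e$. The map $(a,r)\mapsto\sigma_e(a,w)$ is onto $\CC^e$. For a one-way link this holds because $u$ is excited or has an in-neighbour. For a two-way link it holds because, by Assumption~\ref{ass}, $u$ is excited or has an in-neighbour other than $v$. It follows that
\begin{equation}\label{eq:coord}
\bar x_{uv}=\phi_ux_{uv}\quad\text{for all }(x,\bar x)\in Z_e .
\end{equation}
Since $M_e$ is invertible, $\phi_u\ne0$ also for $u\notin\mc C$.

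Now let $v\in\mc V_2$. Its in-neighbours $u$ lie in $\mc V_1$, so \eqref{eq:coord} gives $\bar a_u=\phi_ua_u$ on $S_v$. The identity $\bar w=\phi_vw$ becomes
\begin{equation*}
\sum_u\bar G_{vu}\phi_ua_u+r=\phi_v\Big(\sum_uG_{vu}a_u+r\Big)
\end{equation*}
for all $(a,r)$. Hence $\bar G_{vu}\phi_u=\phi_vG_{vu}$, and $\phi_v=1$ if $v\in\mc B$. Keeping $\phi$ on $\mc V_2$ and setting it to $1$ elsewhere gives the required scaling.
\end{proof}

\section{Identifiability from few nodes}\label{sec:ident}

Theorem~\ref{thm:main} reduces Problem~\ref{prob} to a question about the graph: how much of it can a small set of nodes cut off?

\begin{definition}
The pair $(\mc B,\mc C)$ is a \emph{$\kappa$-cover} if $|\mc V\setminus\mc V_0(\mc X)|\le\kappa|\mc X|$ for all $\mc X\subseteq\mc V$.
\end{definition}

Necessarily $\kappa\ge1$. If every node is reachable from $\mc B$ and can reach $\mc C$ in at most $\ell$ steps, one can take $\kappa=\Delta^\ell$.

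\begin{corollary}\label{cor:rows}
Let $\mc G$ have girth at least $g$, and let $(\mc B,\mc C)$ be a $\kappa$-cover satisfying Assumption~\ref{ass}. If $G$ and $\bar G$ are admissible and $T_{\mc C,\mc B}=\bar T_{\mc C,\mc B}$, then for some scaling $\phi$ the matrices $\bar G$ and $G^\phi$ differ in at most $8\Delta^5\kappa n/g$ rows.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives $|\mc X|\le8\Delta^2n/g$. The rows indexed by $\mc V_3(\mc X)$ agree, and at most $\Delta^3\kappa|\mc X|$ nodes lie outside this set.
\end{proof}

Next we remove the exceptional rows for generic $G$. Call $G$ \emph{nondegenerate} if, for all $\mc U,\mc W\subseteq\mc V$, the rank of $T_{\mc W,\mc U}$ equals the maximum number of vertex-disjoint paths from $\mc U$ to $\mc W$. Almost every admissible matrix is nondegenerate \cite{Woude}, \cite[Prop.~5.1]{HGB}. The idea is to apply Corollary~\ref{cor:rows} to a subnetwork around the exceptional rows. This works because the corollary asks nothing of the competing matrix $\bar G$ beyond well-posedness.

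\begin{theorem}\label{thm:exact}
Let $(\mc B,\mc C)$ be a $\kappa$-cover satisfying Assumption~\ref{ass}, and let $\mc G$ have girth at least $g>24\Delta^7\kappa^2$. Let $G$ be admissible and nondegenerate. Then an admissible matrix $\bar G$ satisfies $\bar T_{\mc C,\mc B}=T_{\mc C,\mc B}$ if and only if $\bar G=G^\phi$ for a scaling $\phi$. In particular, if $\mc B\cup\mc C=\mc V$, then $T_{\mc C,\mc B}$ determines $G$ uniquely.
\end{theorem}

\begin{proof}
The `if' part is clear. For the converse, note that scalings preserve well-posedness and the transfer matrix. We may therefore assume that no scaling of $\bar G$ differs from $G$ in fewer rows than $\bar G$ does. Let $\mc R$ be the set of differing rows, and suppose that $\mc R\ne\emptyset$. Let $\mc R'$ consist of $\mc R$ and its neighbours. With $D=\bar G-G$ and $\Theta=D+D\bar TD$, we have
\begin{equation}\label{eq:resolvent}
\bar T-T=T\Theta T,
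\end{equation}
and $\Theta$ vanishes outside $\mc R'\times\mc R'$.

Let $\mc X^+$ be a smallest set of nodes that meets all paths from $\mc R'$ to $\mc C$. Let $\mc H^+$ be the set of nodes reachable from $\mc R'$ in $\mc G-\mc X^+$. These nodes have no path to $\mc C$ in $\mc G-\mc X^+$. Hence $\mc H^+\cap\mc C=\emptyset$ and
\begin{equation*}
|\mc H^+|\le\kappa|\mc X^+|\le\kappa|\mc R'|\le\kappa\Delta|\mc R| .
\end{equation*}
The set $\mc X^+$ also meets all paths from $\mc R'$ to $\mc V\setminus\mc H^+$. Nondegeneracy and Menger's theorem give
\begin{equation*}
\rank T_{\mc V\setminus\mc H^+,\mc R'}\le|\mc X^+|=\rank T_{\mc C,\mc R'} .
\end{equation*}
So the rows of $T_{\mc C,\mc R'}$ span those of $T_{\mc V\setminus\mc H^+,\mc R'}$. In the same way we find a set $\mc H^-$, disjoint from $\mc B$ and of size at most $\kappa\Delta|\mc R|$, such that the columns of $T_{\mc R',\mc B}$ span those of $T_{\mc R',\mc V\setminus\mc H^-}$. Since $(T\Theta T)_{\mc C,\mc B}=0$, equation \eqref{eq:resolvent} yields
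\begin{equation}\label{eq:outside}
\bar T_{\mc V\setminus\mc H^+,\mc V\setminus\mc H^-}=T_{\mc V\setminus\mc H^+,\mc V\setminus\mc H^-}.
\end{equation}

Let $\mc W$ consist of $\mc R\cup\mc H^+\cup\mc H^-$ and its neighbours, so that $|\mc W|\le3\kappa\Delta^2|\mc R|$. Consider the subgraph induced by $\mc W$, with the well-posed matrices $G'=G_{\mc W,\mc W}$ and $\bar G'=\bar G_{\mc W,\mc W}$. Let its excited set be $\mc B'=\mc W\setminus\mc H^-$ and its measured set $\mc C'=\mc W\setminus\mc H^+$. We check the hypotheses of Corollary~\ref{cor:rows}.

First, a node of $\mc W$ outside $\mc B'\cap\mc C'$ is outside $\mc B\cap\mc C$ and keeps all its links. So Assumption~\ref{ass} holds.

Second, take a walk from $\mc B$ to $\mc C$ through $v\in\mc W$. Follow it forward from $v$ to the first node outside $\mc H^+$, and backward to the first node outside $\mc H^-$. This part is a walk from $\mc B'$ to $\mc C'$ inside $\mc W$. So $(\mc B',\mc C')$ is a $\kappa$-cover.

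Third, let $r$ be supported on $\mc B'$, and extend $w=(I-G')^{-1}r$ by zero to $\mc V$. The input $\hat r=(I-G)w$ agrees with $r$ on $\mc W$, so it vanishes on $\mc H^-$. By \eqref{eq:outside}, $\bar w=\bar T\hat r$ agrees with $w$ outside $\mc H^+$. Thus $\bar w$ vanishes outside $\mc W$, solves $(I-\bar G')\bar w=r$ on $\mc W$, and equals $w$ on $\mc C'$. The two subnetworks therefore have the same transfer matrix.

Corollary~\ref{cor:rows} gives a scaling $\phi$ of the subnetwork such that $\bar G'$ and $(G')^\phi$ differ in at most
\begin{equation*}
8\Delta^5\kappa|\mc W|/g\le24\Delta^7\kappa^2|\mc R|/g<|\mc R|
\end{equation*}
rows. Extend $\phi$ by $1$. It equals $1$ outside $\mc H^+\cap\mc H^-$, so it is a scaling of the whole network. An edge with an end outside $\mc W$ has no end in $\mc R\cup\mc H^+\cup\mc H^-$, so $\bar G$ and $G^\phi$ agree on it. Hence $\bar G^{1/\phi}$ differs from $G$ in fewer than $|\mc R|$ rows, a contradiction.
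\end{proof}

It remains to find covers with few nodes.

\begin{corollary}\label{cor:few}
Let $\mc G$ be strongly connected with girth at least $g$, and suppose that no node lies on exactly one or two two-way links. Let $k$ be a positive integer with $96\Delta^9k^2<g$. One can find in polynomial time sets $\mc B$ and $\mc C$, of at most $1+n/k$ nodes each, with the following property. Whenever $G$ and $\bar G$ are admissible and $T_{\mc C,\mc B}=\bar T_{\mc C,\mc B}$, there is a scaling $\phi$ such that
\begin{enumerate}
\item $\bar G$ and $G^\phi$ differ in at most $n/k$ rows;
\item $\bar G=G^\phi$ if $G$ is nondegenerate.
\end{enumerate}
\end{corollary}

\begin{proof}
Take a spanning tree directed towards a root. As long as at least $k$ nodes remain, choose a deepest node whose remaining subtree has at least $k$ nodes. Put this node in $\mc C$ and remove its subtree, which has at most $\Delta k$ nodes. Finally put the root in $\mc C$. This partitions $\mc V$ into at most $1+n/k$ pieces of size at most $\Delta k$, and every node has a path to $\mc C$ inside its piece. Construct $\mc B$ in the same way in the reversed graph.

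A set $\mc X$ meets at most $|\mc X|$ pieces of each partition, so $(\mc B,\mc C)$ is a $2\Delta k$-cover. Now apply Corollary~\ref{cor:rows} and Theorem~\ref{thm:exact}.
\end{proof}

For fixed $\Delta$ we can take $k$ of order $\sqrt g$, which gives the bounds in the abstract.

\begin{remark}
Theorem~\ref{thm:main} tolerates some short cycles. Suppose that deleting $s$ links leaves girth at least $g$. In Step 1, apply Lemma~\ref{lem:rank} without the rows of these links, and put $Z_e=F_e$ on them. The excess drops by at most $4s$, so the theorem holds with $\delta+4s$ in place of $\delta$. The bound in Corollary~\ref{cor:rows} increases by $8\Delta^4\kappa s$. For example, a random regular graph of fixed degree at least three is connected with high probability, and has a bounded expected number of cycles of each length. With high probability, $o(n)$ excited and measured nodes then determine all but $o(n)$ rows of every admissible matrix, up to a scaling.
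\end{remark}

\section{Comparison to results based on graph simplification}\label{sec:compare}

The exceptional rows in Corollary~\ref{cor:few} depend on the network matrices. We now show that they cannot be fixed in advance, even with far more sensors.

Let $\mc B=\mc V$. In \cite{WTC}, the pair $(i,\mc N_i^+)$ is called \emph{globally identifiable} if $T_{\mc C,\mc V}$ determines column $i$ of every admissible $G$. It is tested as follows. Put $\mc U=\mc N_i^+$ and $\mc W=\mc C$. Repeatedly delete the outgoing edges of $\mc W$, and replace a node of $\mc W\setminus\mc U$ by $j$ if $j$ is its only in-neighbour reachable from $\mc U$. By \cite[Thm.~2]{WTC}, global identifiability holds if and only if $\mc U\subseteq\mc W$ at termination.

\begin{proposition}\label{prop:global}
Let $\mc G$ be undirected, and suppose that any two sets of $m$ nodes are joined by an edge. If $\mc B=\mc V$ and $|\mc C|\le n-4m$, then $(i,\mc N_i^+)$ is globally identifiable for fewer than $m$ nodes $i$.
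\end{proposition}

\begin{proof}
Every set $\mc S$ of at least $3m$ nodes induces a component with at least $m$ nodes. Otherwise we could split its components into two groups of at least $m$ nodes each. By hypothesis, this \emph{large} component misses fewer than $m$ nodes of $\mc S$.

Start with $\mc S=\mc V\setminus\mc C$, and let $\mc Q$ denote the large component of the current set. If a node $v\notin\mc Q$ has exactly one neighbour in $\mc Q$, delete that neighbour from $\mc S$. The new large component is contained in the old one, and $v$ has no neighbour in it. After $m$ steps there would be $m$ distinct nodes without a neighbour in $\mc Q$, which is impossible. So the procedure stops earlier, at a connected set $\mc Q\subseteq\mc V\setminus\mc C$ in which no outside node has exactly one neighbour.

All but fewer than $m$ nodes $i$ have a neighbour in $\mc Q$. Run the test for such a node. As long as $\mc W$ avoids $\mc Q$, the outgoing edges of $\mc Q$ are intact and all of $\mc Q$ is reachable from $\mc U$. Hence no node of $\mc W$ can be replaced by a node of $\mc Q$. Since $\mc U$ meets $\mc Q$, the test fails.
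\end{proof}

Consider the non-bipartite $d$-regular Ramanujan graphs of \cite{LPS}. Their girth is of order $\log n$, and their nontrivial eigenvalues have modulus at most $2\sqrt{d-1}$. By the expander mixing lemma, Proposition~\ref{prop:global} applies with $m=\lfloor2n/\sqrt d\rfloor+1$. Fix $d$ large and let $n$ grow. If all nodes are excited and 99\% are measured, fewer than 1\% of the nodes are globally identifiable. Yet by Corollary~\ref{cor:few}, exciting and measuring $O(n/\sqrt{\log n})$ nodes determines all but $O(n/\sqrt{\log n})$ rows of every admissible matrix, up to a scaling. Thus almost any single node can be made unidentifiable by a suitable choice of transfer functions, but two indistinguishable networks never differ at more than a vanishing fraction of the nodes.

\section{Conclusions}\label{sec:concl}

We have shown that in sparse networks without short cycles, a vanishing fraction of excited and measured nodes determines almost the whole network up to the scale of its hidden signals. This holds for every admissible choice of transfer functions. For a generic choice, the scale factors are the only ambiguity.

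The results are asymptotic, and we have not optimized the powers of $\Delta$. The condition of Theorem~\ref{thm:exact} is sufficient but not necessary. Although the order $n/g$ in Theorem~\ref{thm:main} is optimal, we do not know the best number of nodes in Corollary~\ref{cor:few}. Reconstruction algorithms and their sensitivity to noise also remain to be studied.

\appendix[Proof of Lemma~\ref{lem:rank}]

We may assume that $\Gamma$ is connected. Choose inner products, and put $N=\sum\dim V_v$ and $M=\sum\dim F_e$. Copy the spaces and blocks of $A$ to the universal covering tree of $\Gamma$. This gives a bounded operator $\tilde A$ between spaces of square-summable families. It commutes with the deck transformations, so the quantities below do not depend on the chosen lift of a vertex.

\emph{Step 1: Resolvents.} For $\varepsilon>0$ consider
\begin{equation*}
H=\begin{pmatrix}\varepsilon I&\tilde A^*\\-\tilde A&\varepsilon I\end{pmatrix}.
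\end{equation*}
It is invertible, and the diagonal parts of $H^{-1}$ are $\varepsilon(\varepsilon^2I+\tilde A^*\tilde A)^{-1}$ and $\varepsilon(\varepsilon^2I+\tilde A\tilde A^*)^{-1}$. Let $P_v$ and $Q_e$ be the diagonal blocks of $H^{-1}$ at lifts of $v$ and $e$. For adjacent $v$ and $e$, define $P_{v|e}$ and $Q_{e|v}$ in the same way after cutting the tree edge between adjacent lifts of $v$ and $e$. All these matrices are positive definite. Taking Schur complements gives
\begin{equation}\label{eq:rec}
\begin{aligned}
P_v^{-1}&=\varepsilon I+\sum_{f\sim v}A_{fv}^*Q_{f|v}A_{fv},\\
Q_e^{-1}&=\varepsilon I+\sum_{u\sim e}A_{eu}P_{u|e}A_{eu}^* .
\end{aligned}
\end{equation}
The same formulas hold for $P_{v|e}$ and $Q_{e|v}$, with the terms $f=e$ and $u=v$ omitted. In particular $P_v\preceq P_{v|e}$. By the spectral theorem, as $\varepsilon\to0$ the matrices $\varepsilon P_v$ and $\varepsilon Q_e$ converge to the diagonal blocks $\Pi_v$ and $\Pi'_e$ of the orthogonal projections onto $\ker\tilde A$ and $\ker\tilde A^*$. Put $\nu=\sum_v\tr\Pi_v$.

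Let $W_{ev}=P_{v|e}A^*_{ev}Q_{e|v}A_{ev}$. From \eqref{eq:rec} we obtain
\begin{equation*}
\dim V_v-\varepsilon\tr P_v=\sum_{e\sim v}\tr\big((I+W_{ev})^{-1}W_{ev}\big).
\end{equation*}
The analogous formula for $\dim F_e-\varepsilon\tr Q_e$ involves $Q_{e|v}A_{ev}P_{v|e}A_{ev}^*$, which has the same nonzero eigenvalues as $W_{ev}$. Summing both formulas and letting $\varepsilon\to0$ yields
\begin{equation}\label{eq:index}
\nu-\sum_e\tr\Pi_e'=N-M .
\end{equation}

\emph{Step 2: The subspaces.} Let $S_v$ be the space of values of elements of $\ker\tilde A$ at a lift of $v$, and put $Z_e=\sum_vA_{ev}S_v$. The restriction $A':\bigoplus S_v\to\bigoplus Z_e$ has a lift $\tilde A'$ with the same kernel as $\tilde A$, and hence the same $\nu$.

Let $\tilde v$ and $\tilde e$ be adjacent lifts, and let $x\in\ker\tilde A$. Keep $x$ on the side of the edge $\tilde v\tilde e$ that contains $\tilde v$, and set it to zero elsewhere. The image of this vector equals $A_{ev}x_{\tilde v}$ at $\tilde e$ and vanishes elsewhere. Thus $\tilde A'$ has dense range, and \eqref{eq:index} for $A'$ reads
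\begin{equation}\label{eq:nu}
\nu=\sum_v\dim S_v-\sum_e\dim Z_e .
\end{equation}
In particular, $\nu$ is an integer, as also follows from \cite{Linnell}.

\emph{Step 3: The case $\nu=0$.} We show that $\dim\ker A\le N/L$. Fix $v$, and consider the non-backtracking walks $\gamma=(v_0,e_1,v_1,\dots,e_j,v_j)$ in $\Gamma$ with $v_0=v$ and $|\gamma|:=j\le L-1$. By the girth assumption, their end points are distinct. Put $P_\gamma=P_{v_j|e_j}$ if $j\ge1$. For the trivial walk put $P_\gamma=P_v$ and $R_\gamma=I$. For each extension $\gamma'=(\gamma,f,u)$ put
\begin{equation*}
R_{\gamma'}=-R_\gamma P_\gamma A_{fv_j}^*Q_{f|v_j}A_{fu}.
\end{equation*}
Let $x\in\ker A$, and write $x_\gamma=x_{v_j}$. Using \eqref{eq:rec} and $A_{fv_j}x_{v_j}=-\sum_{u\ne v_j}A_{fu}x_u$, we find
\begin{align*}
R_\gamma x_\gamma&=\varepsilon R_\gamma P_\gamma x_\gamma+\sum_{\gamma'}R_{\gamma'}x_{\gamma'},\\
\sum_{\gamma'}R_{\gamma'}P_{\gamma'}R_{\gamma'}^*&\preceq R_\gamma(P_\gamma-\varepsilon P_\gamma^2)R_\gamma^*,
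\end{align*}
where $\gamma'$ runs over the extensions of $\gamma$. The inequality uses $\sum_{u\ne v_j}A_{fu}P_{u|f}A_{fu}^*\preceq Q_{f|v_j}^{-1}$. By induction, for $0\le j\le L-1$,
\begin{gather}
x_v=\sum_{|\gamma|=j}R_\gamma x_\gamma+\varepsilon\sum_{|\gamma|<j}R_\gamma P_\gamma x_\gamma,\label{eq:expand}\\
\sum_{|\gamma|=j}R_\gamma P_\gamma R_\gamma^*+\varepsilon\sum_{|\gamma|<j}R_\gamma P_\gamma^2R_\gamma^*\preceq P_v .\label{eq:energy}
\end{gather}

Average \eqref{eq:expand} over $j$, and substitute $x_u=P_u^{1/2}y_u$. This gives $y=(\Phi+\Psi)y$, where for a walk $\gamma$ from $v$ to $u$
\begin{align*}
\Phi_{vu}&=L^{-1}P_v^{-1/2}R_\gamma P_u^{1/2},\\
\Psi_{vu}&=\varepsilon\,\tfrac{L-1-|\gamma|}{L}\,P_v^{-1/2}R_\gamma P_\gamma P_u^{1/2},
\end{align*}
and all other blocks are zero. Since $P_u\preceq P_\gamma$, inequality \eqref{eq:energy} gives $\|\Phi\|_F^2\le N/L$. For $j=L-1$ it also gives $\|\Psi\|_F^2\le N\max_u\|\varepsilon P_u\|$, which tends to zero because $\nu=0$. A matrix that fixes a subspace pointwise has squared Frobenius norm at least the dimension of that subspace. Letting $\varepsilon\to0$, we obtain $\dim\ker A\le N/L$.

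\emph{Step 4: The general case.} If $\nu>0$, choose $v$ with $S_v\ne0$ and replace $V_v$ by a hyperplane that does not contain $S_v$. The kernel of the lift becomes strictly smaller, so the integer $\nu$ decreases. Meanwhile $N$ drops by one and $\dim\ker A$ by at most one. After $m\le\nu$ such steps, Step 3 applies. For the original matrix we get
\begin{equation*}
\dim\ker A\le m+\frac{N-m}L\le\nu+\frac{N-\nu}L\le\nu+\frac ML,
\end{equation*}
where the last inequality follows from \eqref{eq:index}. Together with \eqref{eq:nu}, this proves the lemma. \hfill$\square$

\end{document}
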